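\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title[Returns of the limit walk]{The limit walk on the self-avoiding
  tree returns to the axis: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A transient biased random walk on the tree of finite self-avoiding
  walks selects an infinite self-avoiding walk. Beffara and Huynh proved
  that, in the square lattice and in its upper half-plane, this limit
  walk visits the horizontal axis infinitely often for every
  supercritical bias. We give a short proof which treats the two domains
  together and needs no rearrangement of paths. The value of the critical
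  bias and the continuity of the escape probability are recovered as
  by-products.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{self-avoiding walk} in $\mathbb Z^2$ is a finite or infinite
sequence of distinct sites, each adjacent to the previous one. If $c_n$
counts those that start at the origin $o$ and have $n$ steps, then
$c_n^{1/n}$ converges to the \emph{connective constant} $\mu$
(see~\cite{MS}, Chapter~1). This paper is about a family of measures on
infinite self-avoiding walks introduced by Beffara and Huynh~\cite{BH}.

\subsection{The model}

Let $D$ be the plane $\mathbb Z^2$, the half-plane
$\mathbb H:=\mathbb Z\times\mathbb Z_{\geq0}$ or the quadrant
$\mathbb Q:=\mathbb Z_{\geq0}^2$. The finite self-avoiding walks from $o$
in $D$ form the \emph{self-avoiding tree} $\mathcal T_D$, in which the
children of a walk are its extensions by one step. Given a bias
$\lambda\in(0,\infty)$, let $(X_n)$ be the Markov chain on $\mathcal T_D$
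which starts at the root and moves to a random neighbor, chosen with
weight $\lambda$ for each child and weight $1$ for the parent, if there
is one. This chain is recurrent below a critical bias
$\lambda_c(\mathcal T_D)$ and transient above it (see
Lyons~\cite{Lyons}). In the transient case the length $|X_n|$ tends to
infinity, so that $X_n$ converges to an infinite self-avoiding walk
$\omega$, the \emph{limit walk}.

Dynamics of this kind go back to the Monte-Carlo algorithm of Berretti
and Sokal~\cite{BS}. A modified version on the hexagonal lattice was
studied by Huynh~\cite{Huynh}.

\subsection{Main results}

The following statements are Theorems~1, 2 and~3 of~\cite{BH}. Our goal
is the second one, which is the main result of that paper on the limit
walk. The other two follow quickly from the first lemma in its proof.

\begin{theorem}\label{thm:critical}
  For $D\in\{\mathbb Z^2,\mathbb H,\mathbb Q\}$, we have
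  $\lambda_c(\mathcal T_D)=1/\mu$.
\end{theorem}

\begin{theorem}\label{thm:main}
  Let $D\in\{\mathbb Z^2,\mathbb H\}$ and
  $\lambda>\lambda_c(\mathcal T_D)$. Almost surely, $\omega$ has
  infinitely many sites on $\mathbb Z\times\{0\}$, and indeed on every
  horizontal line of $D$.
\end{theorem}

\begin{theorem}\label{thm:continuity}
  For $D\in\{\mathbb Z^2,\mathbb H,\mathbb Q\}$, the probability that
  $(X_n)$ never returns to the root is continuous in
  $\lambda\in(1/\mu,\infty)$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the
original one~\cite[Section~6.3]{BH}. It first shows that the endpoint of
$X_n$, called the \emph{head}, touches the axis infinitely often; in the
plane, this involves building a new path out of the maximal excursions of
a given one. Since these visits may be erased later, they must then be
transferred to $\omega$. In the plane this is done by pruning the tree
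and following the outer boundary of a path. In the half-plane it uses the
branching numbers of strips, which are estimated through irreducible
bridges and Furstenberg's theorem on super-periodic trees.

We argue in the opposite order, starting from $\omega$. If $\omega$
eventually leaves a wide horizontal strip, then the leftmost and
rightmost points of $X_n$ in that strip eventually freeze. The arc
joining them, continued by two half-lines, is a barrier which the head
can no longer cross, and so the height of the head tends to infinity. The
chain then stops feeling both the boundary of $D$ and the beginning of
the path, which can simply be deleted. What remains is a chain in the
plane that stays in a half-plane forever, and a reflection argument rules
this out.

The barrier is the new ingredient. It replaces the rebuilding of paths,
the pruning, the outer boundaries and the separate treatment of the two
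domains. Three ideas are taken from~\cite{BH}: steering bridges by
reflection to keep them in a strip (Lemma~\ref{lem:strip}), using an
empty half-strip to make a visit permanent (Lemma~\ref{lem:exposed}), and
the reflection argument at record times (Lemma~\ref{lem:reflection}). The
fact that wide strips have connective constant close to $\mu$, which lies
behind the first of these, is classical (see~\cite{HWh}
and~\cite[Section~8.2]{MS}).

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes notation and states the three classical
results that we use. In Section~\ref{sec:strip} we show that the chain
can escape through a half-strip, and deduce Theorem~\ref{thm:critical}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:continuity}, which is not needed for it, contains the
proof of Theorem~\ref{thm:continuity}.

\section{Notation and basic definitions}\label{sec:notation}

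\subsection{Walks and bridges}

The coordinates of a site $z$ are written $\Re z$ and $\Im z$, the second
being its \emph{height}. A \emph{row} is a set $\mathbb Z\times\{k\}$,
and the \emph{axis} is the row of height $0$. Concatenation of walks is
denoted by $\oplus$. A \emph{bridge} of length $m$ is a self-avoiding
walk $\beta$ from $o$ such that $0<\Re\beta(i)\leq\Re\beta(m)$ for
$1\leq i\leq m$.

\begin{fact}[Hammersley--Welsh~\cite{HW}; see~{\cite[Section~3.1]{MS}}]
  \label{fact:HW}
  The number $b_m$ of bridges of length $m$ satisfies $b_m^{1/m}\to\mu$.
\end{fact}

\subsection{Random walks on trees}

Let $Y_n$ be the head of $X_n$, and let
$\mathcal F_n:=\sigma(X_0,\ldots,X_n)$. We write $\mathbb P_\gamma$ for
the law of the chain started from $\gamma$, and $\mathbb P$ when it
starts from the root. A site is \emph{vacant} if it lies in $D$ and not
on the current walk. Three properties are immediate from the definition.
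\begin{itemize}
  \item The head moves by unit steps. A site is the head just after it is
        added to the walk, and just before it is erased.
  \item The head moves to any given vacant neighbor with probability at
        least $p:=\lambda/(1+4\lambda)$.
  \item \emph{Locality:} away from the root, the probabilities of
        retracting and of extending in each direction depend only on
        which of the four neighbors of the head are vacant.
\end{itemize}

\begin{fact}[Thomson's principle; see~{\cite[Chapter~2]{LP}}]
  \label{fact:Thomson}
  Consider a locally finite tree whose root has a single child, and let
  $E_j$ be the set of edges between generations $j$ and $j+1$. Given a
  random infinite ray from the root, let $\theta(e)$ be the probability
  that it uses the edge $e$. Then the random walk with bias $\lambda$
  never returns to the root with probability at least
  \[ \Big(\sum_{j\geq0}\lambda^{-j}\sum_{e\in E_j}\theta(e)^2\Big)^{-1}. \]
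\end{fact}

\begin{fact}[L\'evy's $0$--$1$ law; see~{\cite[Chapter~4]{Durrett}}]
  \label{fact:Levy}
  If $E$ is an event determined by $(X_n)$, then
  $\mathbb P(E\mid\mathcal F_n)\to\mathbf 1_E$ almost surely. In
  particular, for $c>0$, the event $E$ occurs almost surely on the event
  that $\mathbb P(E\mid\mathcal F_n)\geq c$ for infinitely many $n$.
\end{fact}

\section{Self-avoiding walks in a half-strip}\label{sec:strip}

\begin{lemma}\label{lem:strip}
  Let $\lambda>1/\mu$. There are an integer $w\geq1$ and a constant $q>0$
  with the following property. If $\gamma\in\mathcal T_D$ has head $z$
  and leaves the half-strip $z+\{(x,y):x\geq1,\ |y|\leq w\}$ vacant, then
  \[ \mathbb P_\gamma(\gamma\text{ is a prefix of }X_n\text{ for all }n)
    \geq q. \]
  The same holds for half-strips pointing in the other three directions.
\end{lemma}

\begin{proof}
  By Fact~\ref{fact:HW}, we can fix $m\geq1$ with $b_m\lambda^m>2$. Let
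  $B^+$ (resp.\ $B^-$) be the set of bridges of length $m$ ending at
  height $\geq0$ (resp.\ $\leq0$). By reflection these sets have the same
  size $M\geq b_m/2$, so $M\lambda^m>1$.

  Starting from $z$, concatenate infinitely many bridges, choosing each
  one uniformly in $B^+$ if the current height is at most $\Im z$, and
  uniformly in $B^-$ otherwise. A concatenation of bridges is
  self-avoiding. The heights of the junctions stay within $m$ of $\Im z$,
  so after $z$ the path stays in the half-strip with $w:=2m$. It thus
  defines a random ray from $\gamma$ in $\mathcal T_D$, passing through
  the extension $\gamma'$ of $\gamma$ by one step to the right.

  Apply Fact~\ref{fact:Thomson} to the tree consisting of $\gamma$ (as
  root), $\gamma'$ and the descendants of $\gamma'$. An edge $e\in E_j$
  determines the first $\lfloor j/m\rfloor$ bridges, so
  $\theta(e)\leq M^{-\lfloor j/m\rfloor}$. As
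  $\sum_{e\in E_j}\theta(e)=1$, we get
  \begin{equation}\label{eq:energy}
    \sum_{j\geq0}\lambda^{-j}\sum_{e\in E_j}\theta(e)^2
    \leq R:=\sum_{j\geq0}\lambda^{-j}M^{-\lfloor j/m\rfloor}<\infty .
  \end{equation}
  Hence with probability at least $q:=p/R$, the chain steps from $\gamma$
  to $\gamma'$ and never comes back to $\gamma$. For the other
  directions, rotate the bridges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
  If $\lambda>1/\mu$, then Lemma~\ref{lem:strip} applies in each of the
  three domains to the walk made of $w$ upward steps, so the chain is
  transient. The chain is reversible, with conductance $\lambda^{n-1}$ on
  the edges between generations $n-1$ and $n$. If $\lambda<1/\mu$, the
  total conductance is at most $\sum_n c_n\lambda^{n-1}<\infty$, so the
  chain is positive recurrent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

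In this section $D\in\{\mathbb Z^2,\mathbb H\}$ and $\lambda>1/\mu$ are
fixed, and $w,q$ are given by Lemma~\ref{lem:strip}.

\subsection{The first step: exposed times}

A \emph{wide strip} is a set $S=\{z:s\leq\Im z\leq t\}\subset D$, where
$s,t$ are integers with $t-s\geq2w$. We call a time $n$ \emph{exposed}
for $S$ if $Y_n\in S$ and $Y_n$ is a leftmost or a rightmost site of
$X_n\cap S$, ties being allowed.

\begin{lemma}\label{lem:exposed}
  Almost surely, for every wide strip $S$ with infinitely many exposed
  times, $\omega$ visits every row of $S$ infinitely often.
\end{lemma}

\begin{proof}
  By countability, we may fix $S$ and a row $L\subset S$. Let $n$ be
  exposed, say with $Y_n$ rightmost, so that all sites of $S$ strictly to
  the right of $Y_n$ are vacant. Extend $X_n$ by stepping once to the
  right, moving vertically to $L$, stepping once more to the right, and
  moving vertically to height $s+w$. This takes at most $2(t-s+1)$ steps,
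  and Lemma~\ref{lem:strip} applies to the resulting walk. Therefore, on
  the event that $n$ is exposed,
  \[ \mathbb P\big(\omega(i)\in L\text{ for some }i>|X_n|
    \;\big|\;\mathcal F_n\big)\geq p^{2(t-s+1)}q. \]
  Since $|X_n|\to\infty$, we conclude by applying Fact~\ref{fact:Levy},
  for each $j$, to the event that $\omega(i)\in L$ for some $i>j$.
\end{proof}

\subsection{The second step: the barrier}

The next lemma is deterministic: it holds for every trajectory with
$|X_n|\to\infty$. Given two sites $a,b$ of $\omega$, let $\Gamma(a,b)$ be
the union of the horizontal half-line going left from $a$, the arc of
$\omega$ between $a$ and $b$, and the horizontal half-line going right
from $b$.

\begin{lemma}\label{lem:barrier}
  Let $S$ be a wide strip which meets $\omega$ and has finitely many
  exposed times. Then $\omega\cap S$ is finite, and there are
  $a,b\in\omega\cap S$ such that $Y_n\notin\Gamma(a,b)$ for all large
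  $n$.
\end{lemma}

\begin{proof}
  Choose $N$ larger than all exposed times and such that $X_N$ meets $S$.
  Let $a$ be a leftmost and $b$ a rightmost site of $X_N\cap S$, and set
  \[ W:=\{z\in S:\Re z\leq\Re a\text{ or }\Re z\geq\Re b\}. \]
  We claim that $Y_n\notin W$ for all $n\geq N$. Indeed, at the first
  $n\geq N$ with $Y_n\in W$, every other site $z$ of $X_n\cap S$ would
  still satisfy $\Re a\leq\Re z\leq\Re b$, so $n$ would be exposed.

  It follows that $\omega\cap S$ lies in the finite set
  $X_N\cup(S\setminus W)$, and that from time $N$ on the head avoids both
  half-lines. In particular $a$ and $b$ are never erased, so the arc of
  $X_N$ between them is an arc of every later $X_n$, and of $\omega$.
  Being the last site of $X_n$, the head could lie on this arc only by
  being equal to $a$ or $b$, which is excluded.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
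  Almost surely, either $\omega$ visits every row of $D$ infinitely
  often, or $|\Im Y_n|\to\infty$. In particular, $(\Im Y_n)$ is almost
  surely unbounded.
\end{proposition}

\begin{proof}
  Suppose that $\omega$ visits some row of $D$ finitely often. Any other
  row of $D$ lies with this one in a wide strip, so by
  Lemmas~\ref{lem:exposed} and~\ref{lem:barrier} it is also visited
  finitely often. Thus $\Im\omega(i)$ tends to $+\infty$ or to $-\infty$.
  The second case can occur only in the plane, so by symmetry we assume
  the first.

  Fix an integer $k\geq0$. Choose $i_0$ such that $\Im\omega(i)>k$ for
  all $i\geq i_0$, and a wide strip $S$ lying strictly above
  $\omega(0),\ldots,\omega(i_0)$. The walk $\omega$ meets $S$, and does
  so finitely often, so $S$ has finitely many exposed times by
  Lemma~\ref{lem:exposed}. The sites $a,b$ given by
  Lemma~\ref{lem:barrier} come after $\omega(i_0)$ along $\omega$, hence
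  \[ \Gamma(a,b)\subset\{z:k<\Im z<K\}\quad\text{for some integer }K. \]
  Every lattice path from height $k$ to height $K$ meets $\Gamma(a,b)$,
  because a left-right and a top-bottom crossing of a rectangle
  intersect. Now the head eventually avoids $\Gamma(a,b)$, and it is
  above height $K$ at arbitrarily late times since it visits every site
  of $\omega$. Therefore $\Im Y_n>k$ for all large $n$.
\end{proof}

\subsection{The last step: reflection}

It remains to exclude the second alternative of
Proposition~\ref{prop:dichotomy}.

\begin{lemma}\label{lem:reflection}
  For $D=\mathbb Z^2$, we have
  $\alpha:=\mathbb P(\Im Y_n>0\text{ for all }n\geq1)=0$.
\end{lemma}

\begin{proof}
  Let $A:=\{\Re Y_n>0\text{ for all }n\geq1\}$ and
  $E:=\{\inf_n\Im Y_n=-\infty\}$. By rotation, $\mathbb P(A)=\alpha$.
  Reflection in the axis preserves $A$, and $(\Im Y_n)$ is almost surely
  unbounded, so $\mathbb P(A\cap E)\geq\alpha/2$. As $A$ forces the first
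  step,
  \begin{equation}\label{eq:half}
    \mathbb P\big(A\cap E\mid Y_1=(1,0)\big)\geq\alpha/2 .
  \end{equation}

  By rotation again, $(\Re Y_n)$ is almost surely unbounded, so
  $|\Re Y_n|$ sets a strict record infinitely often. Consider such a time
  $n\geq1$, say with $\Re Y_n>0$, the other case being its mirror image.
  Then $X_n$ meets the half-plane $\{z:\Re z\geq\Re Y_n\}$ only at $Y_n$.
  With probability at least $p$ the next step is to the right. By
  locality, from then on and for as long as it stays strictly to the
  right of $Y_n$, the head moves like a translate of the head
  in~\eqref{eq:half}. Hence $\mathbb P(E\mid\mathcal F_n)\geq p\alpha/2$
  at every record time. If $\alpha>0$, then Fact~\ref{fact:Levy} gives
  $\mathbb P(E)=1$, whereas $\mathbb P(E)\leq1-\alpha$ by the definition
  of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:critical}, Proposition~\ref{prop:dichotomy} and (in
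  the plane) symmetry, it suffices to show that the event
  $G:=\{\Im Y_n\to+\infty\}$ has probability zero.

  On $G$, the walk $\omega$ has a last visit to the axis. Let $\gamma$ be
  the prefix of $\omega$ ending there, and $h\geq0$ its maximal height.
  Choose $N$ such that $X_N$ has the form $\gamma\oplus\eta$ and
  $\Im Y_n\geq h+2$ for all $n\geq N$. A return of $\eta$ to the axis
  would never be erased, contrary to the choice of $\gamma$. So $\eta$
  lies strictly above the axis, apart from its first site.

  There are countably many triples $(N,\gamma,\eta)$. If
  $\mathbb P(G)>0$, the Markov property therefore provides fixed walks
  $\gamma,\eta$ as above such that
  \begin{equation}\label{eq:high}
    \mathbb P_{\gamma\oplus\eta}(\Im Y_n\geq h+2\text{ for all }n\geq0)>0 .
  \end{equation}
  While the head has height at least $h+2$, its four neighbors lie in $D$
  and outside $\gamma$. By locality, the probability in~\eqref{eq:high}
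  is thus unchanged if we delete $\gamma$ and replace $D$ by the plane,
  that is, if we run the chain on $\mathcal T_{\mathbb Z^2}$ from $\eta$,
  translated horizontally to start at $o$. Started from the root, that
  chain grows along $\eta$ during its first $|\eta|$ steps with positive
  probability. This gives $\alpha>0$, contradicting
  Lemma~\ref{lem:reflection}.
\end{proof}

\section{The continuity of the escape probability}\label{sec:continuity}

As in~\cite{BH}, we use the first visits of a walk to the boundaries of
concentric boxes.

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
  Fix $\lambda_0>1/\mu$. The constants $p,w,q$ chosen for $\lambda_0$
  remain valid for all $\lambda\geq\lambda_0$, because $p$ increases with
  $\lambda$ and the sum $R$ in~\eqref{eq:energy} decreases.

  Call a walk $\gamma$ of positive length \emph{outermost} if its head
  has strictly larger $\ell^\infty$ norm than its other sites. In some
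  outward coordinate direction, all sites of $D$ strictly beyond the head
  are then vacant. After one step in that direction and $w$ steps
  increasing the other coordinate, Lemma~\ref{lem:strip} applies. So the
  chain started from $\gamma$ never visits the parent of $\gamma$ with
  probability at least $c:=p^{w+1}q$. A walk whose head has norm $r$ has
  at least $r$ outermost prefixes. By the strong Markov property, the
  chain started from it reaches the root with probability at most
  $(1-c)^r$.

  Let $f(\lambda)$ be the escape probability, and $f_r(\lambda)$ the
  probability that the head reaches norm $r$ before the chain returns to
  the root. We have shown that $0\leq f_r-f\leq(1-c)^r$ on
  $[\lambda_0,\infty)$. Each $f_r$ is continuous, being an absorption
  probability of a finite chain whose allowed transitions have positive
  probabilities depending continuously on $\lambda$. Hence so is the
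  uniform limit $f$.
\end{proof}

\end{document}
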